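\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\Vsf}{\mathsf V}
\newcommand{\Vr}{\widetilde{\mathsf V}}
\newcommand{\Wsf}{\mathsf W}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}

\title{The orbifold topological vertex in types $D$ and $E$}
\author{Claude}
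\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the orbifold vertex formalism of Bryan, Cadman and Young from transverse $A$ singularities to all transverse $ADE$ singularities. The vertex of a non-Abelian group $G\subset SL_2(\C)$ has one leg along the stacky curve and any number of legs transverse to it. It counts chains of graded ideals, which move in families. We prove a gluing formula for the Donaldson--Thomas partition function of a piecewise toric Calabi--Yau orbifold, in all curve classes, and we evaluate every factor of it in terms of Schur functions and the affine root system of $G$.
\end{abstract}

\maketitle

\section{Introduction}

The Donaldson--Thomas (DT) partition function of a toric Calabi--Yau threefold (CY3) is assembled from copies of a single series, the topological vertex, which counts 3D partitions with three prescribed legs \cite{ORV,MNOP}. Bryan, Cadman and Young \cite{BCY} carried this over to toric orbifolds. Their result is explicit when the stacky locus is a disjoint union of smooth curves. It then consists of a gluing formula \cite[Theorem~10]{BCY} and a Schur function formula for the $\Z_p$ vertex $\Vsf^p$ \cite[Theorem~12]{BCY}.

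Any finite subgroup $G\subset SL_2(\C)$ can be the stabilizer along such a curve, but toric geometry sees only the cyclic ones. Here we extend both theorems to the remaining groups, those of types $D$ and $E$. Only a two-dimensional torus then acts on $[\C^2/G]\times\C$, and its invariant ideals are neither monomial nor isolated. Nevertheless there is a gluing formula (Theorem~\ref{thm:glue}), and its factors have closed formulas (Theorem~\ref{thm:vertex}).

The simplest case shows the shape of the answer. Let $(p_1,p_2,p_3)$ be the triple $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ attached to $G$. Put legs $\lambda_1,\lambda_2,\lambda_3$ along the three special orbits of lines in $\C^2$, and leave the stacky leg empty. Then the $G$ vertex is
\begin{equation}\label{eq:intro}
\frac{\Pi_0}{\Pi^+}\ \sum_\rho \bq^{[\rho]}\,
\frac{\Vr^{p_1}_{\rho\lambda_1\emptyset}\,\Vr^{p_2}_{\rho\lambda_2\emptyset}\,\Vr^{p_3}_{\rho\lambda_3\emptyset}}{\Vr^{1}_{\rho\emptyset\emptyset}} .
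\end{equation}
Here $\Vr^p=\Vsf^p/\Vsf^p_{\emptyset\emptyset\emptyset}$, the sum is over partitions, $\bq^{[\rho]}$ is a monomial, and $\Pi_0,\Pi^+$ are products of MacMahon functions indexed by roots. Theorem~\ref{thm:vertex} allows any number of transverse legs and any thickening of a compact stacky curve, multi-regular or not. It also gives an explicit bound on the partitions $\rho$ that are needed.

The proof rests on two facts. The generating functions are permuted by the affine Weyl group, because of a symmetry of Quot schemes on $\PP^1$. And after a long translation in that group, the ideals being counted become configurations of colored 3D partitions on the curve $\PP^1/G$.

The vertex of \cite{BCY} has been developed for Abelian groups in several directions. Ross compared it with crepant resolutions \cite{Ross}. Lin proved its stable pairs version \cite{Lin1} and computed families of one-leg $\Z_2\times\Z_2$ vertices \cite{Lin2,Lin3}. For non-Abelian $G$, the vertex without legs is known \cite{GJ,Moz}. Beentjes, Calabrese and Rennemo \cite{BCR} related the multi-regular invariants of a projective hard Lefschetz orbifold to those of its resolution, without evaluating either side. For Gromov--Witten theory in type $D$ see \cite{BM}. We know of no earlier formula for a non-Abelian DT vertex with legs.

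The closest precedent for \eqref{eq:intro} is the \emph{trivalent gluing} prescription of Hayashi and Ohmori \cite{HO}, proposed on physical grounds for resolved $D$ and $E$ geometries. Our formula is a proved version of that prescription for the orbifold itself. Several other ideas are borrowed. Raising a vertex to the power of an Euler characteristic is the method of Bryan and Kool \cite{BK}. Reflection symmetries of curve counts appear in \cite{Toda,BuMo,BP}. The two facts above have well-known counterparts for points on surfaces \cite{Nak,Kuz}. Our parity computation follows \cite[\S6.2]{BCY}.

Two limits of the results should be stated. The gluing formula assumes that there are finitely many compact invariant curves and that the geometry is toric away from the non-Abelian ones. Also, when the ideal on the stacky leg can move, we evaluate the integral over that ideal which occurs in the gluing formula, and not the integrand (see Remark~\ref{rem:jump}).

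Section~\ref{sec:orb} fixes the class of orbifolds and the notation. Section~\ref{sec:form} defines the vertex and states the two theorems, and \S\ref{sec:app} gives examples. The gluing formula is proved in \S\ref{sec:glue}, its signs in \S\ref{sec:sign}, and the formula for the vertex in \S\ref{sec:vertex}.

\section{Orbifolds with transverse $ADE$ structure}\label{sec:orb}

\subsection{DT partition functions}
As in \cite[\S2]{BCY}, an orbifold CY3 is a smooth quasi-projective Deligne--Mumford threefold $\X$ with trivial generic stabilizer and $K_\X\cong\OO_\X$. Its partition function is
\[
DT(\X)=\sum_{\alpha} e\big(\Hilb^\alpha(\X),\nu_{\Hilb}\big)\,\bq^\alpha .
\]
The sum is over numerical classes of compactly supported sheaves of dimension at most one, and the Euler characteristic is weighted by Behrend's function \cite{Beh}. We write $\int(\cdot)\,de$ for integration against the unweighted Euler characteristic.

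We assume that the stacky locus is a disjoint union of smooth curves, along which $\X$ is locally $[\C^2/G]\times\C$. Such a curve is a \emph{$DE$ curve} if $G$ is non-Abelian. The two basic models are
\[
\mathcal U_G=[\C^2/G]\times\C,\qquad \X_G=\big[\Tot(\OO_{\PP^1}(-1)^{\oplus2})/G\big].
\]
The torus $(\C^*/\pm1)\times\C^*$ acts on both, scaling the fibers and rotating the base.

\begin{defn}\label{def:pt}
$\X$ is \emph{piecewise toric} if a torus $T$ acts on it with the following properties.
\begin{enumerate}
\item Some trivialization of $K_\X$ is a $T$-eigenvector of primitive weight.
\item There are finitely many fixed points and finitely many compact invariant irreducible curves. Those curves which are not $DE$ curves are called \emph{edges}. Edges meeting a $DE$ curve are called \emph{links}.
\item Each $DE$ curve has an invariant open neighborhood isomorphic, together with its torus, to $\mathcal U_G$ or $\X_G$.
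\item Let $\Lambda$ be the union of the fixed points and edges disjoint from all $DE$ curves. The completion of $\X$ along each connected component of $\Lambda$ is isomorphic to a completion of a toric orbifold CY3, in such a way that $T$ acts through the big torus and the edges, including the links, go to toric curves.
\end{enumerate}
\end{defn}

Every orbifold in \cite[Theorem~10]{BCY} is piecewise toric. Examples with any number of links are constructed in \S\ref{sec:links}.

\subsection{The root system}
From now on $G\subset SL_2(\C)$ is a finite group containing $-1$. Every non-Abelian finite subgroup has this property. Let $V$ be the representation on linear forms, let $S=\bigoplus S^n=\operatorname{Sym}V$, and let $\fm\subset S$ be the ideal of the origin.

Let $R$ be the representation ring, with its usual inner product $\langle\,,\rangle$. Denote the irreducible representations by $\alpha_0,\dots,\alpha_r$, with $\alpha_0$ trivial, and the regular representation by $\delta$. Write
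\[
\bq^\alpha=\prod_i q_i^{\langle\alpha,\alpha_i\rangle},\qquad q=\bq^\delta .
\]
Decompose $\alpha=\alpha^++\alpha^-$ into even and odd parts under $-1\in G$, and put
\[
\partial\alpha=\dim\alpha^--\dim\alpha^+ .
\]
We call $\partial\alpha$ the \emph{$\partial$-degree} of the monomial $\bq^\alpha$.

By the McKay correspondence, $(\alpha,\beta)=\langle(2-V)\alpha,\beta\rangle$ is an affine Cartan form with simple roots $\alpha_i$. Let $\Phi^+$ be the set of positive real roots. Let $\cW=\langle s_0,\dots,s_r\rangle$ be the Weyl group, and let $\cW_0=\langle s_1,\dots,s_r\rangle$. For $d\in R$ put
\begin{gather*}
h_\beta(d)=\langle\beta,\alpha_0\rangle-(d,\beta),\qquad
k(d)=\langle d,\alpha_0\rangle-\tfrac12(d,d),\\
s_i\cdot d=d+h_{\alpha_i}(d)\,\alpha_i .
\end{gather*}
The dot action is the action on the level one weight $\Lambda_0-d$. We use the following standard facts \cite[Ch.~6]{Kac}. One has $h_{w\beta}(w\cdot d)=h_\beta(d)$ and $k(w\cdot d)=k(d)$. For each $c\in R$ there is a translation $t_c\in\cW$ with
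\begin{equation}\label{eq:transl}
t_c\alpha=\alpha+(\alpha,c)\delta,\qquad t_c\cdot d\equiv d+c \pmod\delta .
\end{equation}
In particular every $d$ has the form $w\cdot k\delta$ with $k=k(d)$.

Let $h_+=\max(h,0)$ and $M(x,q)=\prod_{n\ge1}(1-xq^n)^{-n}$. For $k\ge0$ let $\omega_k(h)$ be the largest integer $a\ge0$ with $a(a+|h|)\le k$. When $k=k(d)\ge0$, define
\begin{align*}
\Pi_d&=M(1,q)^{r+1}\prod_{\beta\in\Phi^+}(1-\bq^\beta)^{-h_\beta(d)_+},\\
\kappa(d)&=\sum_{\beta\in\Phi^+}(-h_\beta(d))_+\,\beta,\\
\Delta_d&=\prod_{\beta\in\Phi^+}(\bq^\beta-2+\bq^{-\beta})^{\omega_k(h_\beta(d))} .
\end{align*}
The last two expressions are finite, since $h_{\beta+\delta}=h_\beta+1$. Both $\Pi_d$ and $\kappa(d)$ depend only on $d$ modulo $\delta$. Finally let
\[
\Pi^+=\prod_{\beta\in\Phi^+,\ \partial\beta>0}(1-\bq^\beta)^{-\langle\beta,\alpha_0\rangle}.
\]
This is the product of the $M(\bq^\beta,q)$ over the roots $\beta$ of the finite root system with $\partial\beta>0$.

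\section{The $ADE$ vertex formalism}\label{sec:form}

\subsection{The cyclic vertex}
Partitions are finite diagrams in $\Z_{\ge0}^2$, with parts $\nu_j=\#\{i:(i,j)\in\nu\}$. A 3D partition $\pi$ with boxes $(i,j,l)$ is asymptotic to $(\rho,\lambda,\nu)$ if its three legs are $\{(j,l)\in\rho\}$, $\{(l,i)\in\lambda\}$ and $\{(i,j)\in\nu\}$. Let $\xi_\pi$ of a box be one minus the number of legs containing it. In variables $x_s$ indexed by $s\in\Z_p$,
\[
\Vsf^p_{\rho\lambda\nu}=\sum_\pi\prod_{(i,j,l)\in\pi}x_{i-j}^{\xi_\pi(i,j,l)},\qquad
\Vr^p_{\rho\lambda\nu}=\Vsf^p_{\rho\lambda\nu}/\Vsf^p_{\emptyset\emptyset\emptyset}.
\]
Call $\nu$ \emph{multi-regular} if all residues $i-j$ modulo $p$ occur equally often in it. For such $\nu$, and with $q=x_0\cdots x_{p-1}$, \cite[Theorem~12]{BCY} reads
\begin{align}
\Vsf^p_{\emptyset\emptyset\emptyset}&=M(1,q)^p\prod_{0<a\le b<p}M(x_a\cdots x_b,q)\,M(x_a^{-1}\cdots x_b^{-1},q),\label{eq:bcy0}\\
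\Vr^p_{\rho\lambda\nu}&=x^{-A_\rho}\,\overline{x^{-A_{\lambda'}}}\,H_\nu\sum_\eta x_0^{-|\eta|}\,
\overline{s_{\rho'/\eta}(\mathfrak x_{\bullet-\nu})}\,s_{\lambda/\eta}(\mathfrak x_{\bullet-\nu'}).\label{eq:bcy}
\end{align}
Here $\mathfrak x_0=1$, $\mathfrak x_n=x_n\mathfrak x_{n-1}$ for $n\in\Z$, and $\mathfrak x_{\bullet-\nu}=(\mathfrak x_{j-\nu_j})_{j\ge0}$. The bar exchanges $x_s$ and $x_{-s}$, and
\[
x^{A_\rho}=\prod_{s=0}^{p-1}\prod_{(j,l)\in\rho}x_s^{\lfloor (j+s)/p\rfloor},\qquad
H_\nu=\prod_{\text{hooks }h\subset\nu}\Big(1-\prod_{(i,j)\in h}x_{i-j}\Big)^{-1}.
\]
In particular \eqref{eq:bcy} is a rational function.

\subsection{Legs, chains of ideals, and the $G$ vertex}
Let $B=\PP^1/G\cong\PP^1$ be the space of orbits of lines in $\C^2$. For $b\in B$, let $f_b\in S$ be the reduced equation of the orbit. A line in the orbit has a cyclic stabilizer $G_b$, whose order we denote by $2p_b$. Choose $G_b$-eigencoordinates $x,y$ in which the line is $y=0$, and let $\theta$ be the character of $x$. Put
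\[
u_{b,n}=\operatorname{Ind}_{G_b}^G\theta^n,\qquad
e_{b,s}=u_{b,-2s}+u_{b,1-2s},\qquad q_{b,s}=\bq^{e_{b,s}}\quad(s\in\Z_{p_b}).
\]
Then $\partial e_{b,s}=0$ and $\prod_sq_{b,s}=q$. Restricting $\OO_{\PP^1}(n)$ to the divisor of $f=\prod f_b^{a_b}$ gives
\begin{equation}\label{eq:restr}
[S^n/fS^{n-\deg f}]=\sum_b\sum_{0\le i<a_b}u_{b,n-2i}\qquad(n\ge\deg f).
\end{equation}

A \emph{system of legs} is a family $\lambda=(\lambda_b)_{b\in B}$ of partitions, almost all empty. Set
\[
f^\lambda_l=\prod_bf_b^{\#\{i:(l,i)\in\lambda_b\}},\qquad
\lambda[n]=\sum_b\sum_{(l,i)\in\lambda_b}u_{b,n-2i},\qquad \|\lambda\|=\dim\lambda[0].
\]
The character of $2-V$ vanishes only at the identity. So there is a unique $L_\lambda\in R\otimes\Q$ with
\[
\dim L_\lambda=0,\qquad (2-V)L_\lambda=\lambda[0]-\lambda[-1].
\]
Evaluating at $-1$ gives $\partial L_\lambda=-\|\lambda\|/2$.

Let $\mathcal H_d$ be the projective scheme of $G$-invariant graded ideals $K=\bigoplus K^n\subset S$ with $[S/K]=d$. Its points replace the partition on the stacky leg.

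\begin{defn}
A \emph{chain asymptotic to} $(\lambda,K)$ is a sequence $K_0\subset K_1\subset\cdots$ of non-zero $G$-invariant graded ideals such that $K_l=K$ for $l\gg0$ and the greatest common divisor of $K_l$ is $f^\lambda_l$. Its \emph{volume} is
\[
|K_\bullet|=\sum_{n\ge0}\Big(\sum_{l\ge0}[K^n/K_l^n]-\lambda[n]\Big)\in R,
\]
a finite sum by \eqref{eq:restr}. The \emph{$G$ vertex} is the integral over all such chains
\[
\Vsf^G_{\lambda K}=\int\bq^{|K_\bullet|}\,de .
\]
The \emph{amplitude} of a compact stacky curve, with legs $\lambda$ and $\mu$ at its two ends, is
\[
\Wsf^G_{\lambda\mu;d}=\int_{\mathcal H_d}\bq^{E(K)}\,\Vsf^G_{\lambda K}\Vsf^G_{\mu K}\,de,\qquad
E(K)=\sum_n(n+1)[S^n/K^n].
\]
\end{defn}
These are Laurent series in $q_0,\dots,q_r$ by Lemma~\ref{lem:bounded} below.

\subsection{The gluing formula}
Let $\X$ be piecewise toric. Let $\mathsf K$ be the Grothendieck group of $T$-equivariant sheaves with compact support of dimension at most one, modulo twisting by characters of $T$. We show in \S\ref{sec:sign} that there is a unique function $\varepsilon:\mathsf K\to\Z/2$ with
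\begin{equation}\label{eq:eps}
\begin{split}
\varepsilon([F])&=\dim\Hom(F,F)+\dim\Ext^1(F,F),\\
\varepsilon(\alpha+\beta)&=\varepsilon(\alpha)+\varepsilon(\beta)+\chi(\alpha,\beta).
\end{split}
\end{equation}

We regard monomials as indexed by $\mathsf K$. On a $DE$ curve $Z$, the variable $q_i$ stands for $[\OO_{\rm pt}\otimes\alpha_i]$. If $Z$ is compact, $\bv^d$ stands for $[\OO_Z(-1)\otimes d]$. At a fixed point in $\Lambda$, a box stands for the skyscraper sheaf spanned by the corresponding monomial.

An \emph{edge assignment} gives each edge a partition, read as a monomial ideal in the two normal directions. It determines three partitions at each fixed point of $\Lambda$, and a system of legs at each fixed point of a $DE$ curve. Directions not occupied by an edge receive the empty partition.

For an edge $e$ with partition $\lambda$, let $\iota:\widetilde C\to\X$ be its normalization and let $N_1\oplus N_2$ be the equivariant splitting of the normal bundle. On a link we take $N_1$ to be the summand containing the direction $y$. Let $D\subset\widetilde C$ be the reduced divisor lying over the $DE$ curves. The \emph{edge term} $\mathsf E(e)$ is the monomial of the sheaf
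\[
\mathcal G_e=\bigoplus_{(l,i)\in\lambda}\iota_*\big(N_1^{-i}\otimes N_2^{-l}(iD)\big).
\]
When $e$ is not a link, this is the edge term of \cite{BCY} without its sign.

\begin{theorem}\label{thm:glue}
Let $\X$ be a piecewise toric orbifold CY3 with transverse $ADE$ structure. Form the series
\[
\sum_{\substack{\rm edge\\ \rm assignments}}\ \prod_e\mathsf E(e)\
\prod_{x}\Vsf^{p(x)}_{\lambda_1\lambda_2\lambda_3}\
\prod_{Z\ \rm noncompact}\Vsf^G_{\lambda S}\
\prod_{Z\ \rm compact}\Big(\sum_d\bv^d\,\Wsf^G_{\lambda\mu;d}\Big).
\]
Here $x$ runs over the fixed points in $\Lambda$, $\Z_{p(x)}$ is the stabilizer of $x$, and $Z$ runs over the $DE$ curves, each with its own group and variables. Then $DT(\X)$ is obtained by multiplying the monomial of each class $\alpha\in\mathsf K$ by $(-1)^{\chi(\alpha)+\varepsilon(\alpha)}$ and passing to numerical classes.
\end{theorem}

\subsection{The formula for the vertex}
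Fix systems of legs $\lambda,\mu$ and put $L=L_\lambda+L_\mu$. For a partition $\rho$ let
\[
[\rho]=\sum_{(j,l)\in\rho}[S^{2j}\oplus S^{2j+1}],\qquad\text{so that}\quad\partial[\rho]=|\rho| .
\]
Let $v$ be an auxiliary variable. For $b\in B$ and partitions $\rho,\tau$ define
\[
F_b(\rho,\tau)=\sum_{\nu\ \text{multi-regular}}(v\bq^{\delta^-})^{|\nu|/p_b}
\prod_{(i,j)\in\nu}q_{b,i-j}^{\,2j+1}\cdot
\Vr^{p_b}_{\rho\lambda_b\nu}\,\Vr^{p_b}_{\tau\mu_b\nu},
\]
where the vertices are given by \eqref{eq:bcy} with $x_s=q_{b,s}$. Choose a finite set $\Sigma\subset B$ outside which $p_b=1$ and $\lambda_b=\mu_b=\emptyset$. Let $F_\circ$ be the common value of $F_b$ for $b\notin\Sigma$. Define $\mathsf R_k$ by
\begin{equation}\label{eq:R}
\sum_{k\ge0}\mathsf R_kv^k=\frac1{(\Pi^+)^2}\sum_{\rho,\tau}\bq^{[\rho]+[\tau]}\,
F_\circ(\rho,\tau)^{2-|\Sigma|}\prod_{b\in\Sigma}F_b(\rho,\tau).
\end{equation}
The coefficient of $v^k$ in the $(\rho,\tau)$ summand is a rational function, homogeneous of $\partial$-degree $k|G|/2+|\rho|+|\tau|$. Thus $\mathsf R_k$ is a series in increasing $\partial$-degree whose homogeneous components are rational functions. Setting $v=0$ shows that $\mathsf R_0=\mathsf R_\lambda\mathsf R_\mu$, where
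\[
\mathsf R_\lambda=\frac1{\Pi^+}\sum_\rho\bq^{[\rho]}\,\big(\Vr^1_{\rho\emptyset\emptyset}\big)^{2-|\Sigma|}\prod_{b\in\Sigma}\Vr^{p_b}_{\rho\lambda_b\emptyset}.
\]

\begin{theorem}\label{thm:vertex}
Let $G\subset SL_2(\C)$ be a finite group containing $-1$, and let $\lambda,\mu$ be arbitrary systems of legs.
\begin{enumerate}
\item[(a)] $\mathsf R_k$ is the expansion of a rational function. More precisely, $\bq^L\Delta_{k\delta}\mathsf R_k$ is a finite $\Q(q)$-linear combination of monomials, and it is $\cW_0$-invariant. It is determined by the terms of \eqref{eq:R} with $|\rho|+|\tau|\le c$, where
\[
c=\tfrac12\big(\|\lambda\|+\|\mu\|-k|G|\big)+\sum_{\beta\in\Phi^+}\omega_k(\langle\beta,\alpha_0\rangle)\,|\partial\beta| .
\]
\item[(b)] If $k(d)<0$ then $\Wsf^G_{\lambda\mu;d}=0$. If $d=w\cdot k\delta$ with $k\ge0$, then
\[
\Wsf^G_{\lambda\mu;d}=\bq^{\kappa(d)-L}\ \Pi_d^2\ w\big(\bq^L\mathsf R_k\big),
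\]
with the rational function expanded as a Laurent series in $q_0,\dots,q_r$.
\item[(c)] If $d=w\cdot0$, then $\mathcal H_d$ has a single point $K$, and
\[
\Vsf^G_{\lambda K}=\bq^{-L_\lambda}\ \Pi_d\ w\big(\bq^{L_\lambda}\mathsf R_\lambda\big).
\]
In particular $\Vsf^G_{\lambda S}=\Pi_0\mathsf R_\lambda$. Moreover $\mathsf R_\emptyset=1$.
\end{enumerate}
\end{theorem}

Together with \cite[Theorem~12]{BCY}, this evaluates every factor in Theorem~\ref{thm:glue}.

\begin{remark}\label{rem:jump}
The function $K\mapsto\Vsf^G_{\lambda K}$ is not locally constant in general. The linear term of $\Vsf^G_{\emptyset K}$ is $\sum_i\langle K/\fm K,\alpha_i\rangle q_i$. For non-Abelian $G$, the scheme $\mathcal H_\delta$ contains the central exceptional curve of the minimal resolution of $\C^2/G$, and $K/\fm K$ jumps where that curve meets its neighbors \cite{IN}. So the discrete invariants of $K$ do not determine the vertex, which is why we state (b) for the integral.
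\end{remark}

\section{Applications of the $ADE$ vertex}\label{sec:app}

\subsection{The vertex without legs}
Part (c) gives $\Vsf^G_{\emptyset S}=\Pi_0$, the known degree zero formula \cite{GJ,Moz}. For non-Abelian $G$, the equality $\mathsf R_\emptyset=1$ is a Cauchy identity with three Schur functions in the numerator and one in the denominator:
\[
\sum_\rho\bq^{[\rho]}\,
\frac{\Vr^{p_1}_{\rho\emptyset\emptyset}\Vr^{p_2}_{\rho\emptyset\emptyset}\Vr^{p_3}_{\rho\emptyset\emptyset}}{\Vr^1_{\rho\emptyset\emptyset}}=\Pi^+ .
\]

\subsection{Example: a leg for the quaternion group}
Let $G$ be the quaternion group. Let $\alpha_1$ be the character of $xy$ and let $\alpha_4=V$. Put a single box on the orbit $xy=0$. The variables $q_{b,1}$ of the three special orbits are $q_2q_3q_4$, $q_1q_3q_4$ and $q_1q_2q_4$, and $\bq^{[\square]}=q_0q_4$. Here $c=1$. The terms $\rho=\emptyset$ and $\rho=\square$ give the components of $\mathsf R_\lambda$ of $\partial$-degree $0$ and $1$, and the reflection $s_4$ gives the component of degree $2$. The result is
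\[
\Vsf^G_{\lambda S}=\Pi_0\,\frac{(1+q_4)(1+q_2q_3q_4)+q_1^{-1}(1+q_1q_2q_4)(1+q_1q_3q_4)}{1-q}.
\]
The expansion begins $q_1^{-1}(1+q_0+q_1+\cdots)$. These three terms count the ideal $(z,xy)$ and its two invariant subideals of colength one.

\subsection{Example: the local $BG$ gerbe}
On $\X_G$ we have $\varepsilon(\OO_Z(-1)\otimes\alpha_i)=1$ and $\varepsilon(\OO_{\rm pt}\otimes\alpha_j)=0$. The Euler pairing of these two sheaves is $(\alpha_i,\alpha_j)$, and it vanishes on two sheaves of the same kind. Therefore
\[
DT(\X_G)=\sum_d(-1)^{\sum_i\langle d,\alpha_i\rangle}\,\bv^d\,
\Wsf^G_{\emptyset\emptyset;d}\Big|_{q_i\mapsto(-1)^{h_{\alpha_i}(d)}q_i},
\]
and Theorem~\ref{thm:vertex} gives this series in all classes.

As a check, take $G=\{\pm1\}$ and $k=1$. Then $c=0$ and $\Delta_\delta=q_1-2+q_1^{-1}$. The term $\rho=\tau=\emptyset$ gives $\Delta_\delta\mathsf R_1=2q/(1-q)^2$. Hence
\[
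\mathsf R_1=\frac{2q_0q_1^2}{(1-q_0q_1)^2(1-q_1)^2},
\]
in agreement with \cite[\S4.3]{BCY}.

\subsection{Orbifolds with links}\label{sec:links}
The surface $\PP^2/G$ is the union of $\C^2/G$ and a copy of $B$. Blow up any finite set of points $b\in B$ and remove the strict transform of $B$. This adds to $\C^2/G$ one affine line $A_b$ for each chosen point. Near $A_b$ the surface is smooth, with \'etale coordinates $(x^{-2p_b},xy)$, and $dx\wedge dy$ has a simple pole along $A_b$.

Let $\mathcal S$ be the orbifold surface obtained by restoring the chart $[\C^2/G]$. Then $\Tot(K_{\mathcal S})$ is piecewise toric. It has one non-compact $DE$ curve and one link for each chosen $b$, and each link ends at a smooth fixed point.

The coordinate $z$ on the factor $\C$ of $\mathcal U_G$ extends to a function on $\Tot(K_{\mathcal S})$ that vanishes over the $A_b$. So two such threefolds can be glued along $z\ne0$ by $(x,y,z)\mapsto(zx,zy,z^{-1})$. The result maps to $\PP^1$ and has a relatively ample divisor supported over the lines $A_b$. It is piecewise toric, with a compact $DE$ curve carrying any prescribed sets of links at its two ends. Thus every amplitude $\Wsf^G_{\lambda\mu;d}$ occurs in Theorem~\ref{thm:glue}.

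\section{Proof of Theorem~\ref{thm:glue}}\label{sec:glue}

Behrend's function is $T$-invariant, so only the fixed locus contributes to $DT(\X)$. By Proposition~\ref{prop:sign} below,
\begin{equation}\label{eq:loc}
DT(\X)=\int_{\Hilb(\X)^T}(-1)^{\chi(\OO_Y)+\varepsilon(\OO_Y)}\,\bq^{[\OO_Y]}\,de .
\end{equation}

\subsection{The fixed locus}
An invariant compact substack $Y$ is supported on the fixed points, the edges and the compact $DE$ curves. In a chart $\mathcal U_G$ its ideal is $\bigoplus_lK_lz^l$ for a chain $K_\bullet$. On a non-compact $DE$ curve the chain ends in $K=S$. On a compact one, the two chains end in the same ideal $K$.

The generic stabilizer of a link contains a $\C^*$ with weight zero on $N_1$ and non-zero weight on $N_2$. An invariant thickening of the link is therefore monomial, in the coordinates at either end.

It follows that, once partitions are assigned to the links, $Y$ is given by the following independent choices:
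\begin{itemize}
\item a chain for each non-compact $DE$ curve;
\item an ideal $K$ and two chains for each compact $DE$ curve;
\item for each component of $\Lambda$, a $T$-equivariant quotient of the ideal of the thickened links, supported on that component.
\end{itemize}

The three-dimensional torus of Definition~\ref{def:pt}(4) acts on the space of quotients in the last item. It preserves their classes in $\mathsf K$, because by d\'evissage the $T$-equivariant Grothendieck group of the component is generated by sheaves equivariant for the larger torus. So it preserves the integrand of \eqref{eq:loc}, and we may keep only its fixed points. These are given by partitions on the edges of $\Lambda$ and compatible 3D partitions at its fixed points.

\subsection{The $K$-theory class}
Let $Y$ be one of the remaining substacks. Let $\mathcal G$ be the direct sum of the sheaves $\mathcal G_e$ and, for each compact $DE$ curve $Z$, of the sheaf $\bigoplus_n(S^n/K^n)\otimes\OO_Z(n)$. The latter has monomial $\bv^d\bq^{E(K)}$.

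Away from the fixed points, $\OO_Y$ has an equivariant filtration with graded sheaf $\mathcal G$. Extend this filtration over the fixed points and compare its graded pieces with the summands of $\mathcal G$. This expresses $[\OO_Y]-[\mathcal G]$ as a sum of virtual finite length sheaves, one at each fixed point. Each of them is the difference of the characters of $\OO_Y$ and $\mathcal G$ in the local chart. These characters make sense because no compact curve is pointwise fixed.

At a point of $\Lambda$, the difference is the sum of the boxes of $\pi$ weighted by $\xi_\pi$. At a point of a $DE$ curve, $\mathcal G_e$ is induced from $\bigoplus_{(l,i)}\C[x]\,(y/x)^iz^l$. The links therefore contribute $\lambda[n]$ in degree $n$, and the difference is $|K_\bullet|$. Substituting these classes into \eqref{eq:loc} proves the theorem. \qed

\section{The sign formula}\label{sec:sign}

The fixed points of $\Hilb(\X)$ are not isolated, so the theorem of Behrend and Fantechi used in \cite{BCY} does not apply. We use instead a subgroup $\C^*\subset T$ acting with weight one on the volume form $\Omega$. It exists by Definition~\ref{def:pt}(1).

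\subsection{The parity of the tangent space}
Serre duality exchanges the even and odd $\C^*$-weights. For an equivariant class $\alpha$, let $\varepsilon(\alpha)$ be the virtual dimension, modulo $2$, of the even weight part of $\chi(\alpha,\alpha)$. Duality gives both identities in \eqref{eq:eps}. Twisting by a character does not change $\varepsilon(F)$, and $\chi(F,F)=0$. Hence $\varepsilon$ descends to $\mathsf K$.

Let $I$ be the ideal of an invariant $Y$. The traceless complex $R\mathcal Hom(I,I)_0$ is supported on $Y$. Its cohomology consists of $T_Y\Hilb=\Ext^1_0(I,I)$ and the dual space $\Ext^2_0(I,I)$. So $\dim T_Y\Hilb$ is congruent modulo $2$ to the dimension of the even part of
\[
\Ext^1_0-\Ext^2_0=\chi(\OO_\X,\OO_Y)+\chi(\OO_Y,\OO_\X)-\chi(\OO_Y,\OO_Y).
\]
That dimension is congruent to $\chi(\OO_Y)+\varepsilon(\OO_Y)$.

\subsection{Behrend's function}
\begin{prop}\label{prop:sign}
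For every $T$-fixed $Y$,
\[
\nu_{\Hilb}(Y)=(-1)^{\dim T_Y\Hilb}=(-1)^{\chi(\OO_Y)+\varepsilon(\OO_Y)} .
\]
\end{prop}

\begin{proof}
We show that the germ of $\Hilb$ at $Y$ is the critical locus of a holomorphic function of weight one, and then compute its Milnor fiber.

\emph{A formal potential.} Choose a finite equivariant locally free resolution $E$ of $I$. Let $\mathfrak g$ be the dg Lie algebra of compactly supported, $S^1$-finite Dolbeault forms with values in $\mathcal End(E)_0$. This complex of bundles is exact off the compact set $Y$, so $\mathfrak g$ is quasi-isomorphic to the full Dolbeault algebra. It therefore governs the deformations of $I$ with trivialized determinant. These are the deformations of $Y$ (cf.\ \cite[\S1.4]{MNOP}), and analytic and algebraic deformations agree because $Y$ is compact. The invariant pairing $\{a,a'\}=\int\operatorname{tr}(aa')\wedge\Omega$ is perfect between $H^1$ and $H^2$.

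Choose an equivariant splitting of $\mathfrak g$, with projection $P$ onto cohomology and homotopy $\eta$. For $x\in U=H^1$, let $a(x)$ be the formal solution of $a=x-\frac12\eta[a,a]$. The completed local ring of $\Hilb$ is cut out in $\C[[U]]$ by the Kuranishi map $\mathrm{ob}=\frac12P[a,a]$.

The curvature $\Psi=da+\frac12[a,a]$ satisfies $\Psi=\mathrm{ob}+\eta\,d\Psi$ and $d\Psi=-[a,\Psi]$. Hence $\Psi=(1+\eta\operatorname{ad}a)^{-1}\mathrm{ob}$. Put
\[
f=\tfrac12\{a,da\}+\tfrac16\{a,[a,a]\}.
\]
Its partial derivatives are $\{\partial a/\partial x_j,\Psi\}$. They are obtained from the components of $\mathrm{ob}$ by a matrix whose constant term is the Serre pairing, so they generate the same ideal. The series $f$ has weight $\pm1$, and after inverting $\C^*$ we may assume that its weight is $1$.

\emph{A holomorphic potential.} Embed the analytic germ of $\Hilb$ in $U$, equivariantly for $S^1$. Let $J$ be its ideal, and let $\mathfrak n$ be the maximal ideal of the origin. After an equivariant formal change of coordinates, the coefficients of $df$ generate $\widehat J$.

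The map $d:J\Omega^1_U\to\Omega^2_U/J\Omega^2_U$ is $\OO_U$-linear. Let $\mathcal M$ be its kernel, so that $df\in\widehat{\mathcal M}$. Choose $\sigma\in\mathcal M$ congruent to $df$ modulo $\mathfrak n\widehat{\mathcal M}$. By averaging we may take $\sigma$ of weight one. Let $\xi$ be the vector field generating the action, and put $g=\iota_\xi\sigma$. Since $\xi$ vanishes at the origin, Cartan's formula gives
\[
dg=\sigma-\iota_\xi d\sigma\equiv df\pmod{\mathfrak n\widehat J\,\Omega^1_U}.
\]
By Nakayama's lemma the coefficients of $dg$ generate $J$. Thus $\Hilb$ is locally the critical locus of $g$, and $g(tx)=tg(x)$ for $t\in S^1$.

\emph{The Milnor fiber.} Let $MF$ be the Milnor fiber of $g$ at the origin. Then $\nu_{\Hilb}(Y)=(-1)^{\dim U}(1-e(MF))$ by \cite[\S1.2]{Beh} and \cite[\S4]{JS}. If $g=0$, then $MF$ is empty. Otherwise the circle action trivializes the Milnor fibration, so the Lefschetz number of the monodromy is $e(MF)$. A'Campo's theorem \cite{AC} says that this Lefschetz number vanishes whenever $dg(0)=0$. So $e(MF)=0$ in both cases.
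\end{proof}

\section{Proof of Theorem~\ref{thm:vertex}}\label{sec:vertex}

Fix $\lambda,\mu$ and write $\Wsf_d=\Wsf^G_{\lambda\mu;d}$.

\subsection{Ideals over $\PP^1$}
Let $\cA=\bigoplus_nS^n\otimes\OO_{\PP^1}(n)$. A triple $(K,K_\bullet,K'_\bullet)$ counted by $\Wsf_d$ is the same as a graded ideal $I\subset\cA$, invariant under $G$ and the rotation of $\PP^1$, with legs $\lambda$ over $0$ and $\mu$ over $\infty$. Let $d_n,\chi_n\in R$ be the rank and the Euler characteristic of $\cA^n/I^n$. Then $d=\sum d_n$, and the exponent of $\bq$ attached to $I$ is
\[
\chi(I):=\sum_n\big(\chi_n-\lambda[n]-\mu[n]\big)=E(K)+|K_\bullet|+|K'_\bullet| .
\]

\begin{lemma}\label{lem:bounded}
Fix $d$. The multiplicities $\langle\chi(I),\alpha_j\rangle$ are bounded below, and the ideals with given $\chi(I)$ form a set of finite type. If only the multiplicities with $j\ne i$ are given, there is a constant $c_0$ such that
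\begin{enumerate}
\item $K_l\supset f^\lambda_l\fm^{c_0}$ for all $l$;
\item $K/K_l$ is $\alpha_i$-isotypic for $l\ge c_0$.
\end{enumerate}
The same holds for $K'_\bullet$.
\end{lemma}

\begin{proof}
$E(K)$ takes finitely many values. Choose $l_0$ with $f^\lambda_l=1$ for $l\ge l_0$. Up to a constant depending on $\lambda$ and $d$,
\[
|K_\bullet|=\sum_{l<l_0}[(f^\lambda_l)/K_l]+\sum_{l\ge l_0}[K/K_l].
\]
All the summands are effective, and those of the second sum decrease with $l$. This gives the lower bound and (2).

It also bounds the dimension of the part of $(f^\lambda_l)/K_l$ not of type $\alpha_i$. The type $\alpha_i$ occurs only in degrees of one parity, since $-1\in G$. So this cyclic graded module vanishes in some bounded degree above that of its generator, and hence in all higher degrees. This is (1).

If all the multiplicities are given, then $K_l=K$ beyond a bounded $l$. By (1), the chains then form a closed subset of a finite union of products of Grassmannians.
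\end{proof}

\subsection{Reflections}
Fix $i$. Call two ideals \emph{equivalent} if they have the same $\alpha_j$-isotypic parts for all $j\ne i$. Since $V\otimes\alpha_i$ does not contain $\alpha_i$, the class of $I$ has a smallest member $I^-$ and a largest member $I^+$. Their $\alpha_i$-parts are those of $VI$ and of $\{a:Va\subset I\}$ respectively. The quotient $I^+/I^-$ is killed by $V$, so
\[
I^+/I^-=F\otimes\alpha_i
\]
for a coherent sheaf $F$ on $\PP^1$. The members of the class correspond to the quotients of $F$ that are graded and rotation invariant. Let $N$ be the rank of $F$, and let $d^+,\chi^+$ be the invariants $d,\chi$ of $I^+$.

\begin{lemma}\label{lem:koszul}
We have $N=h_{\alpha_i}(d^+)$ and $\chi(F)-N=-(\chi^++L,\alpha_i)$.
\end{lemma}

\begin{proof}
Consider the $\alpha_i$-part of the Koszul complex
\[
0\to I^+(2)\to V\otimes I^+(1)\to I^+\to0 .
\]
The first map is injective, and the cokernel of the second is $F\otimes\alpha_i$. A cycle in the middle is the boundary of a section $a$ of $\cA(2)$ of type $\alpha_i$. This section satisfies $Va\subset I^+$, so it lies in $I^+(2)$. Thus the complex is exact in the middle.

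The Koszul complex of $\cA$ resolves $\OO\otimes\alpha_0$. Subtracting the two complexes and taking ranks gives $N=\langle\alpha_0-(2-V)d^+,\alpha_i\rangle$.

Now twist by $\OO(-1)$ and take Euler characteristics. With $d_n,\chi_n$ referring to $I^+$, we get
\[
\chi(F)-N=-\Big\langle\sum_n\big(\chi_n-d_n-V\chi_{n-1}+\chi_{n-2}+d_{n-2}\big),\alpha_i\Big\rangle .
\]
The terms in $d_n$ cancel. From $V\lambda[n]=\lambda[n+1]+\lambda[n-1]$ we obtain
\[
(1-Vz+z^2)\sum_{n\ge0}\lambda[n]z^n=\lambda[0]-z\lambda[-1].
\]
Hence the sum over $n$ equals $(2-V)(\chi^++L)$.
\end{proof}

A quotient of $F$ of rank $a$ gives an ideal with $d=d^++a\alpha_i$. By the lemma,
\begin{equation}\label{eq:string}
\begin{gathered}
h_{\alpha_i}(d)=N-2a,\qquad s_i\cdot d=d^++(N-a)\alpha_i,\\
k(d)=k(d^+)+a(N-a).
\end{gathered}
\end{equation}
Put $h=h_{\alpha_i}(d)$ and $\zeta=q_i-2+q_i^{-1}$. Since $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, the definitions give
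\begin{equation}\label{eq:factors}
\begin{gathered}
\kappa(s_i\cdot d)=s_i\kappa(d)+|h|\alpha_i,\qquad \Delta_{s_i\cdot d}=s_i\Delta_d,\\
\Pi_{s_i\cdot d}^{-2}=q_i^{|h|}\zeta^{-h}\,s_i\Pi_d^{-2}.
\end{gathered}
\end{equation}
The last identity holds in the ring of Laurent series in the $q_j$, $j\ne i$, with coefficients in $\Q(q_i)$, on which $s_i$ acts.

\begin{lemma}\label{lem:rigid}
If $\mathcal H_d\ne\emptyset$ then $k(d)\ge0$. If $k(d)=0$, then $\mathcal H_d$ has exactly one point $K$, and $E(K)=\kappa(d)$.
\end{lemma}

\begin{proof}
Apply the discussion above, without legs, to the ideal $I=\bigoplus K^n\otimes\OO(n)$. Then $I^\pm$ come from ideals $K^\pm\subset S$ in the same way, and $F$ is locally free. We argue by induction on $\dim d$, the case $d=0$ being clear. For $d\ne0$, choose $\alpha_i$ in the socle of $S/K$. Then $a\ge1$, and \eqref{eq:string} gives $k(d)\ge k(d^+)\ge0$.

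Suppose that $k(d)=0$. Then $a=N$, so $h=-N<0$. By \eqref{eq:string}, every point of $\mathcal H_d$ must then have $a=N$ for this $i$. So every point is $K^-$ for some $K^+\in\mathcal H_{s_i\cdot d}$, and it is unique by induction. Lemma~\ref{lem:koszul} gives
\[
E(K)=E(K^+)+\chi(F)\alpha_i=s_iE(K^+)+N\alpha_i,
\]
which is the recursion \eqref{eq:factors} for $\kappa$.

Finally, \eqref{eq:string} shows that the set of $d$ with $\mathcal H_d\ne\emptyset$ is stable under $\cW$. It contains $0$, and hence every $d$ with $k(d)=0$.
\end{proof}

For $k(d)\ge0$ put
\[
P_d=\bq^{L-\kappa(d)}\,\Delta_d\,\Pi_d^{-2}\,\Wsf_d .
\]

\begin{prop}\label{prop:weyl}
For every $w\in\cW$ we have $P_{w\cdot d}=wP_d$, where $w$ acts monomial by monomial.
\end{prop}

\begin{proof}
It suffices to treat $w=s_i$. Fix an equivalence class. Let $\Theta_a(q_i)$ be the series of Euler characteristics of the Quot schemes of rank $a$ quotients of $F$, with $q_i$ recording the holomorphic Euler characteristic of the quotient. Passing to torus fixed points does not change $\Theta_a$. So the class contributes $\bq^{\chi^++L}\Theta_a$ to $\bq^L\Wsf_d$.

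Write $F$ as a sum of line bundles with Euler characteristics $c_1,\dots,c_N$ and of cyclic torsion sheaves of lengths $b_1,b_2,\dots$, each supported at one point. Localizing with respect to the torus that scales the summands gives
\[
\Theta_a(x)=\frac{e_a(x^{c_1},\dots,x^{c_N})}{(1-x)^{2(N-a)}}\prod_j(1+x+\dots+x^{b_j}),
\]
where $e_a$ is the elementary symmetric function. Therefore
\[
\Theta_{N-a}(q_i)=q_i^{\chi(F)-N}\,\zeta^{N-2a}\,\Theta_a(q_i^{-1}).
\]
By Lemma~\ref{lem:koszul} and \eqref{eq:string}, this says that
\[
\bq^{\chi^++L}\Theta_{N-a}=\zeta^h\,s_i\big(\bq^{\chi^++L}\Theta_a\big).
\]

Fix the exponents of the $q_j$ with $j\ne i$. By Lemma~\ref{lem:bounded}, $I^+$ then ranges over a set of finite type, on which $\Theta_a$ is a constructible function. Integrating over that set gives
\[
\bq^L\Wsf_{s_i\cdot d}=\zeta^h\,s_i(\bq^L\Wsf_d)
\]
as series with coefficients in $\Q(q_i)$. With \eqref{eq:factors} we get $P_{s_i\cdot d}=s_iP_d$ in the same sense.

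It remains to show that the coefficients of $P_d$ are Laurent polynomials in $q_i$, since $s_i$ then acts monomial by monomial. Put $a'=\min(a,N-a)$, so that $N-a=h_++a'$. By \eqref{eq:string} and Lemma~\ref{lem:rigid},
\[
a'(a'+|h|)=a(N-a)\le k(d).
\]
Hence $N-a\le h_++\omega_{k(d)}(h)$. So the factors of $\Delta_d\Pi_d^{-2}$ belonging to the root $\alpha_i$ cancel the denominator of $\Theta_a$. The remaining factors have Laurent polynomial coefficients.
\end{proof}

\subsection{A long translation}
Fix $k\ge0$, and let $m$ be a large multiple of $|G|$. The character of $c_m=[S/\fm^m]$ is $m(m+1)/2$ at $1$, it is $-m/2$ at $-1$, and it vanishes elsewhere. Hence $(\alpha,c_m)=2m\,\partial\alpha/|G|$ and $k(c_m)=0$. Put $t=t_{c_m}$. By \eqref{eq:transl},
\[
t\alpha=\alpha+\frac{2m}{|G|}(\partial\alpha)\,\delta,\qquad t\cdot k\delta=c_m+k\delta .
\]
Comparing characters, we find
\begin{equation}\label{eq:t}
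\begin{gathered}
te_{b,s}=e_{b,s},\qquad t\delta^-=\delta^-+m\delta,\qquad tL_\lambda=L_\lambda-\sum_{0\le n<m}\lambda[n],\\
t[S^{2j}\oplus S^{2j+1}]=[S^{m+2j}\oplus S^{m+2j+1}].
\end{gathered}
\end{equation}
By Lemma~\ref{lem:rigid}, $\kappa(c_m+k\delta)=E(\fm^m)$. So Proposition~\ref{prop:weyl} gives
\begin{equation}\label{eq:Pm}
P_{k\delta}=\frac{\bq^L\Delta_{k\delta}\,U_m}{(t^{-1}\Pi_{c_m})^2},\qquad
U_m:=\bq^{-L}\,t^{-1}\big(\bq^{L-E(\fm^m)}\Wsf_{c_m+k\delta}\big).
\end{equation}
An ideal $I$ contributes to $U_m$ the exponent
\begin{equation}\label{eq:exp}
t^{-1}\Big(\chi(I)-E(\fm^m)+\sum_{0\le n<m}(\lambda[n]+\mu[n])\Big).
\end{equation}

We will let $m\to\infty$ in \eqref{eq:Pm}. Put
\[
k'=k|G|/2,\qquad A=k'+\|\lambda\|+\|\mu\|+1,\qquad \varphi(\alpha)=\dim\alpha^++A\,\partial\alpha .
\]
Let $\mathcal N$ be the ring of series having only finitely many monomials below each value of $\varphi$. Limits are taken in $\mathcal N$ with respect to this valuation.

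The form $\varphi\circ t^{-1}$ weights a representation occurring in degree $n$ by $\epsilon_n$ times its dimension, where
\[
\epsilon_n=m+1-A\quad(n\text{ even}),\qquad \epsilon_n=A-m\quad(n\text{ odd}).
\]
For a non-zero graded ideal $J\subset S$ whose greatest common divisor has degree $\gamma$, put
\[
\varphi_m(J)=\sum_n\epsilon_n\big(1_{n\ge m}\,(n+1-\gamma)-\dim J^n\big).
\]
Then the value of $\varphi$ on \eqref{eq:exp} is
\begin{equation}\label{eq:phi}
\varphi\big(t^{-1}(E(K)-E(\fm^m))\big)+\sum_J\big(\varphi_m(J)-\varphi_m(K)\big),
\end{equation}
where $J$ runs over the terms of the two chains.

\subsection{Paired ideals}
Call $J$ \emph{paired} if $J\subset\fm^m$ and, for each $j\ge0$, there is a form $g_j$, either zero or of degree at most $m+2j$, such that $J$ and $(g_j)$ agree in degrees $m+2j$ and $m+2j+1$.

We use a classical fact about a non-zero subspace $U\subset S^n$: one has $\dim VU\ge\dim U+1$, with equality only if $U=gS^{\dim U-1}$ for some form $g$. To see this, write the kernel of $U\otimes\OO\to\OO(n)$ on $\PP^1$ as a sum of $\dim U-1$ negative line bundles. Then $2\dim U-\dim VU$ is the number of summands $\OO(-1)$. If all the summands are $\OO(-1)$, the image has degree $\dim U-1$, and $U$ is its full space of sections.

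Let $n_0$ be the initial degree of $J$. By the fact just stated, $n+1-\gamma-\dim J^n$ is non-increasing for $n\ge n_0$. It is at most $n_0-\gamma$ and is eventually zero. So there are integers $n_1,\dots,n_{n_0-\gamma}\ge n_0$ with
\[
n+1-\gamma-\dim J^n=\#\{i\ge1:n_i>n\}\qquad(n\ge n_0-1).
\]
Put
\[
s=\Big\lfloor\frac{n_0-m}2\Big\rfloor,\qquad
a=\sum_{i\ge1}\Big\lfloor\frac{n_i-m-2s}2\Big\rfloor,\qquad
o=\#\{i\ge1:n_i\text{ odd}\}.
\]

\begin{lemma}\label{lem:slice}
For any value of the parameter $A$,
\begin{equation}\label{eq:slice}
\varphi_m(J)=s^2+(A-\gamma)s+a+(m+1-A)\,o .
\end{equation}
If $s\ge0$ and $J$ is not paired, then $o\ge1$ or $a\ge m+1-\gamma$.
\end{lemma}

\begin{proof}
Two full degrees $m+2j$ and $m+2j+1$ together contribute $2j+1-\gamma+A$. Summing over $0\le j<s$ gives $s^2+(A-\gamma)s$. For negative $s$, minus the sum over $s\le j<0$ has the same value. The rest of $\varphi_m(J)$ is
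\[
\sum_{i\ge1}\ \sum_{m+2s\le n<n_i}\epsilon_n=a+(m+1-A)\,o .
\]

Now suppose that $s\ge0$ and $o=0$. If $n_0$ is even, then $\dim J^{n+1}=\dim J^n+1$ for all even $n\ge n_0$, so $J$ is paired. If $n_0$ is odd, then each $n_i$ contributes at least $1$ to $a$, so $a\ge n_0-\gamma\ge m+1-\gamma$.
\end{proof}

\begin{lemma}\label{lem:indep}
If $\sum a_{b,s}e_{b,s}\in\Q\delta$, then for each $b$ the coefficient $a_{b,s}$ is independent of $s$.
\end{lemma}

\begin{proof}
Put $a_b(z)=\sum_sa_{b,s}z^{-2s}$. Let $g\in G_b\setminus\{\pm1\}$ and $z=\theta(g)$. The element $g$ fixes exactly one other line, in some orbit $b'$. Evaluating characters at $\pm g$ gives
\[
(1\pm z)\,a_b(z)+(1\pm z^{-1})\,a_{b'}(z^{-1})=0 .
\]
Since $z^2\ne1$, these two equations force $a_b(z)=0$. As $g$ varies, $z^2$ runs over all non-trivial $p_b$-th roots of unity.
\end{proof}

Put
\[
\mathsf C=M(1,q)^{2-|\Sigma|}\prod_{b\in\Sigma}\Vsf^{p_b}_{\emptyset\emptyset\emptyset}.
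\]

\begin{prop}\label{prop:limit}
For large $m$ the series $U_m$ lies in $\mathcal N$, and $U_m\to(\mathsf C\,\Pi^+)^2\,\mathsf R_k$.
\end{prop}

\begin{proof}
Take $m>A+k'$.

\emph{The ideal $K$.} Let $K\in\mathcal H_{c_m+k\delta}$. Then $\gamma=0$, and $\varphi_m(K)=k'$ for every value of $A$. Comparing coefficients of $A$ in \eqref{eq:slice} gives
\[
s=o,\qquad s^2+a+(m+1)o=k'.
\]
Hence $s=o=0$ and $a=k'$, so $K$ is paired, with all its forms non-zero. These forms are semi-invariant, and $g_{j+1}$ divides $g_j$. So they define partitions $\nu_b=\{(i,j):i<\operatorname{ord}_{f_b}g_j\}$. By \eqref{eq:restr},
\[
k\delta=\sum_b\sum_{(i,j)\in\nu_b}e_{b,i-j}.
\]
By Lemma~\ref{lem:indep}, this means that every $\nu_b$ is multi-regular and $\sum|\nu_b|/p_b=k$. Using \eqref{eq:t} and $\sum_su_{b,1-2s}=\delta^-$, we get
\begin{equation}\label{eq:E}
\begin{split}
E(K)-E(\fm^m)&=\sum_b\sum_{(i,j)\in\nu_b}\big((m+2j+1)e_{b,i-j}+u_{b,1-2(i-j)}\big)\\
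&=t\Big(k\delta^-+\sum_b\sum_{(i,j)\in\nu_b}(2j+1)e_{b,i-j}\Big).
\end{split}
\end{equation}
In particular the first term of \eqref{eq:phi} is non-negative.

\emph{Estimates for the chains.} A term $J$ of either chain lies in $K\subset\fm^m$, so it has $s\ge0$. It also has $\gamma<A$. Put $x(J)=\varphi_m(J)-k'$. Lemma~\ref{lem:slice} gives:
\begin{enumerate}
\item[(i)] $x(J)\ge-k'$;
\item[(ii)] $x(J)\ge m+1-A-k'$ if $J$ is not paired;
\item[(iii)] $x(J)\ge1$ if $\gamma=0$ and $J\ne K$.
\end{enumerate}
Statement (iii) is clear when $s\ge1$ or $o\ge1$. When $s=o=0$, the coefficient of $A$ in \eqref{eq:slice} shows that $\partial[K/J]=0$, and then $x(J)=\frac12\dim K/J$ is a positive integer.

At most $\|\lambda\|+\|\mu\|$ terms have $\gamma>0$. So a bound on \eqref{eq:phi} bounds the number of terms $J\ne K$, and it bounds their invariants $s,a,o$. These bounds are independent of $m$. They leave finitely many Hilbert functions, so $U_m\in\mathcal N$. By (ii), ideals with a non-paired term contribute only where $\varphi\ge m-\text{const}$. They disappear in the limit.

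\emph{Paired chains.} A chain of paired ideals is given by semi-invariant forms $g_{j,l}$, up to scalars, such that $g_{j+1,l}$ and $g_{j,l+1}$ divide $g_{j,l}$. Put
\[
\rho=\{(j,l):g_{j,l}=0\},\qquad \pi_b=\{(i,j,l):i<\operatorname{ord}_{f_b}g_{j,l}\},
\]
with $\operatorname{ord}0=\infty$. Then $\pi_b$ is a 3D partition asymptotic to $(\rho,\lambda_b,\nu_b)$, and for almost all $b$ it consists of the $\rho$-leg alone.

Conversely, such data come from a paired chain provided that $\deg g_{j,l}\le m+2j$ for all non-zero $g_{j,l}$. For a paired ideal we have $a=\sum_{j\ge s}(\deg g_j-\gamma)$. So, by the bounds above, only finitely many combinatorial types of data lie below a given value of $\varphi$, and the proviso holds for all of them once $m$ is large.

Applying \eqref{eq:restr} in degrees $m+2j$ and $m+2j+1$, and then \eqref{eq:t}, gives
\begin{equation}\label{eq:vol}
|K_\bullet|+\sum_{0\le n<m}\lambda[n]
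=t\Big([\rho]+\sum_b\sum_{(i,j,l)\in\pi_b}\xi_{\pi_b}(i,j,l)\,e_{b,i-j}\Big).
\end{equation}
The second chain likewise gives a partition $\tau$ and 3D partitions $\pi'_b$.

Fix $\rho$ and $\tau$. By \eqref{eq:E} and \eqref{eq:vol}, the monomial with exponent \eqref{eq:exp} is $\bq^{[\rho]+[\tau]}$ times a product over $b\in B$ of weights of the triples $(\nu_b,\pi_b,\pi'_b)$. These weights do not depend on $m$. If $v$ records $|\nu_b|/p_b$, the weights at $b$ sum to $(\Vsf^{p_b}_{\emptyset\emptyset\emptyset})^2F_b(\rho,\tau)$.

Over $B\setminus\Sigma$, the minimal triple has weight $1$, and the other triples label a finite configuration of distinct points. The Euler characteristic of the space of ordered $n$-tuples of distinct points of $B\setminus\Sigma$ is $n!\binom{2-|\Sigma|}{n}$. By the binomial theorem, the integral over these configurations is
\[
\big(M(1,q)^2F_\circ(\rho,\tau)\big)^{2-|\Sigma|}.
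\]
Multiplying by the factors at $\Sigma$, summing over $\rho,\tau$, and taking the coefficient of $v^k$ gives $(\mathsf C\,\Pi^+)^2\mathsf R_k$.
\end{proof}

\subsection{Completion of the proof}
We have
\[
t^{-1}\Pi_{c_m}=M(1,q)^{r+1}\prod_{\beta\in\Phi^+,\ t\beta\in\Phi^+}(1-\bq^\beta)^{-\langle\beta,\alpha_0\rangle}.
\]
Every $\beta\in\Phi^+$ with $\partial\beta\ge0$ occurs in this product, and it has $\varphi(\beta)\ge\frac12\dim\beta$. A root with $\partial\beta<0$ that occurs has
\[
\varphi(\beta)=\dim(t\beta)^++(m-A)|\partial\beta|\ge m-A .
\]
So the product is a unit of $\mathcal N$. It tends to $\mathsf C'\Pi^+$, where $\mathsf C'$ is $M(1,q)^{r+1}$ times the factors with $\partial\beta=0$. Letting $m\to\infty$ in \eqref{eq:Pm}, we obtain
\begin{equation}\label{eq:final}
P_{k\delta}=(\mathsf C/\mathsf C')^2\,\bq^L\Delta_{k\delta}\mathsf R_k .
\end{equation}

\emph{The support of $P_{k\delta}$.} Every monomial on the right of \eqref{eq:final} has $\partial$-degree at least $-c$, with $c$ as in the theorem. The left side is $\cW_0$-invariant by Proposition~\ref{prop:weyl}. Let $w_-\in\cW_0$ be the product of the commuting reflections in the odd simple roots. It negates each odd $\alpha_i$ and sends each even $\alpha_j$ to $\alpha_j+V\alpha_j$. Hence $\partial\circ w_-=-\partial$.

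It follows that every exponent $\beta$ of $P_{k\delta}$ satisfies $|\partial(w\beta)|\le c$ for all $w\in\cW_0$. The group $\cW_0$ acts irreducibly on $(R\otimes\Q)/\Q\delta$, so the forms $\partial\circ w$ span the dual of this space. Therefore $P_{k\delta}$ has only finitely many exponents modulo $\delta$.

\emph{The constant.} Take $k=0$ and no legs, so that $c=0$. Then $P_0$ is a series in $q$ alone. The component of $\mathsf R_0$ of $\partial$-degree zero is $1$. So \eqref{eq:final} gives $\mathsf R_0=1$ and shows that $\mathsf C/\mathsf C'$ is a series in $q$ alone. By \eqref{eq:bcy0} and Lemma~\ref{lem:indep}, the part of $\log(\mathsf C/\mathsf C')$ consisting of powers of $q$ is
\[
\Big(2+\sum_b(p_b-1)-(r+1)\Big)\log M(1,q).
\]
This vanishes. Indeed, counting conjugacy classes of pairs consisting of an element $g\ne\pm1$ and one of its two eigenlines gives $2(r-1)=\sum_b(2p_b-2)$. Hence $\mathsf C=\mathsf C'$. Also $\mathsf R_\emptyset^2=\mathsf R_0=1$, and so $\mathsf R_\emptyset=1$.

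\emph{Part} (a). We now know that $P_{k\delta}=\bq^L\Delta_{k\delta}\mathsf R_k$ for all $k,\lambda,\mu$. It has finitely many homogeneous components, each of them rational. Moreover $\bq^{-L}P_{k\delta}$ lies in $\Q((q))[q_1^{\pm1},\dots,q_r^{\pm1}]$. Clearing denominators gives linear equations over $\Q(q)$ that determine its coefficients, so these lie in $\Q(q)$. The components of $P_{k\delta}$ of non-positive degree involve only the terms with $|\rho|+|\tau|\le c$. The other components are their images under $w_-$.

\emph{Part} (b). The vanishing is Lemma~\ref{lem:rigid}. The formula is the identity $P_d=wP_{k\delta}$ divided by $\Delta_d=w\Delta_{k\delta}$.

\emph{Part} (c). By Lemma~\ref{lem:rigid}, part (b) with $k=0$ reads
\[
\Vsf^G_{\lambda K}\Vsf^G_{\mu K}=\bq^{-L}\,\Pi_d^2\,w\big(\bq^L\mathsf R_\lambda\mathsf R_\mu\big).
\]
Taking $\lambda=\mu=\emptyset$ gives $\Vsf^G_{\emptyset K}=\Pi_d$, since both series have constant term $1$. Taking $\mu=\emptyset$ then gives the stated formula. \qed

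\end{document}
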